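\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cF}{{\cal F}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cZ}{{\cal Z}}
\renewcommand{\AA}{{\mathbb A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Qlb}{\bar{\mathbb Q}_\ell}
\newcommand{\on}{\operatorname}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\SO}{\on{SO}}
\newcommand{\GL}{\on{GL}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Res}{\on{Res}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Whit}{\on{Whit}}
\newcommand{\RG}{\on{R\Gamma}}
\newcommand{\D}{\on{D}}
\renewcommand{\H}{\on{H}}
\newcommand{\s}[1]{\langle #1\rangle}

\newtheorem{Th}{Theorem}
\newtheorem{Pp}{Proposition}
\newtheorem{Lm}{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

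\begin{document}

\title{A short proof of the compatibility of theta lifting
with the Whittaker functors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note gives a short proof of a theorem of V.~Lafforgue and Lysenko
(\cite{LL}, Theorems 1, 2 and 3). Let $X$ be a smooth projective connected
curve over an algebraically closed field $k$ of characteristic $p>2$, and let
$(H,G)$ be one of the dual pairs
$$
\text{(a) }(\Sp_{2n},\SO_{2n+2}),\qquad
\text{(b) }(\SO_{2n},\Sp_{2n}),\qquad
\text{(c) }(\GL_n,\GL_{n+1}).
$$
The theorem says that the geometric theta lifting $F$ from $\Bun_H$ to
$\Bun_G$ satisfies $\Whit_G\circ F\simeq\Whit_H$. Like the compatibility with
Hecke functors \cite{L3}, this is a property expected of Langlands
functoriality. For automorphic forms it is a classical unfolding
(\cite{GRS}, \cite{W}), with local counterparts in \cite{GZ} and \cite{CC}.

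The outline is the classical one, as in \cite{LL}. One writes
$\Whit_G\circ F$ as an integral over maps $s:U\to M$ from a flagged bundle to
an $H$-bundle, subject in cases (a) and (b) to a quadratic equation. The
nondegenerate maps give $\Whit_H$, and the difficulty is to show that the
degenerate ones contribute nothing. In \cite{LL} this is done separately for
each pair (Lemmas 3, 6 and 8, the second by analogy with the first). After
stratifying by the first degenerate step of the flag, the authors fibre twice,
using the saturation of an image or a kernel, distinguish two cases according
to the generic rank, and describe the fibres in each case.

We keep the stratification and replace the rest by one formula
(Proposition~\ref{Pp_main}). Suppose that $s(v)$ vanishes at a point $x$ with
local coordinate $t$. Then $s$ remains regular when $U$ is reglued at $x$ by
the transvection
$$
1+c\,t^{-1}v\otimes\phi\qquad(c\in\Ga),
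$$
and for a suitable covector $\phi$ this adds $c$ to the Whittaker character.
One kernel vector at one point is enough, so the generic rank is irrelevant
and no fibre has to be described. Nothing changes away from $x$, so the
quadratic equation is preserved automatically, and the same argument serves
for all three pairs.

Regluing by unipotent loops, with the character given by a residue, is a tool
of Frenkel, Gaitsgory and Vilonen \cite{FGV}. Residues also appear in the full
rank case of the lemmas of \cite{LL}, where our $\Ga$ can be seen inside the
group acting on the fibre. No lemma of \cite{LL} is assumed below, and we
include the verifications that are left there to the reader. As in \cite{LL},
the only property of the theta-sheaf we use is its explicit
formula~(\ref{Schr}).

\medskip
{\scshape Notation.} Let $g$ be the genus of $X$ and $\Omega$ its canonical
bundle, so that $\H^1(X,\Omega)=k$. For a $k$-stack $S$ locally of finite type,
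$\D(S)$ is the derived category of constructible $\Qlb$-sheaves, $\ell\ne p$.
Base change and the projection formula are used freely (\cite{LO}, \cite{LZ}),
and Tate twists are omitted. The objects of $\D^-(S)_!$ are the bounded above
complexes extended by zero from an open substack of finite type. Those of
$\D^{\prec}(S)$ are the complexes bounded above on every such substack.

For $f:S\to\AA^1$, let $\cL_\psi(f)$ be the pull-back of a fixed nontrivial
Artin--Schreier sheaf $\cL_\psi$. If $S$ is of finite type and $\Ga$ acts on it
with $f(c\cdot z)=f(z)+c$, then
\begin{equation}\label{vanish}
\RG_c(S,\cL_\psi(f))=0.
\end{equation}
Indeed, the action identifies $S$ with $\AA^1\times f^{-1}(0)$ and $f$ with the
first projection, and $\RG_c(\AA^1,\cL_\psi)=0$.

\section{Whittaker functors}

Let $G$ be a reductive group with Borel subgroup $B$ and Cartan torus $T$.
Fix a $T$-torsor $\cF_T$ on $X$ and, for each simple root $\gamma$, an
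identification of the associated line bundle with $\Omega$. Let $\cN_G$ be the
stack of $B$-torsors whose induced $T$-torsor is identified with $\cF_T$, and
let $\pi_G:\cN_G\to\Bun_G$ be the natural map. Each simple root gives an
extension class $\epsilon_\gamma:\cN_G\to\H^1(X,\Omega)=\AA^1$. Put
$\epsilon_G=\sum_\gamma\epsilon_\gamma$. For $K\in\D^{\prec}(\Bun_G)$ one
defines
$$
\Whit_G(K)=\RG_c(\cN_G,\pi_G^*K\otimes\cL_\psi(\epsilon_G))
[\dim\cN_G-\dim\Bun_G].
$$

\begin{Rem}\label{rescale}
Multiplying the $\epsilon_\gamma$ by nonzero constants does not change
$\Whit_G$ up to isomorphism. Indeed, $T(k)$ acts on $\cN_G$ over $\Bun_G$ and
scales $\epsilon_\gamma$ through $\gamma$, and the simple roots are linearly
independent. We therefore describe the $\epsilon_\gamma$ only up to such
constants.
\end{Rem}

The choices of $\cF_T$ below are those of \cite{LL}.

\subsection{Whittaker functor for $\GL_r$}

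The stack $\cN_r=\cN_{\GL_r}$ classifies vector bundles $U$ with a flag
$0=U_0\subset U_1\subset\dots\subset U_r=U$ and isomorphisms
$U_j/U_{j-1}\simeq\Omega^{r-j}$. For $1\le j<r$, let $\epsilon_j(U)$ be the
class of the extension $U_{j+1}/U_{j-1}$. The character is
$\epsilon(U)=\sum_j\epsilon_j(U)$.

The involution $U\mapsto U^*\otimes\Omega^{r-1}$ of $\cN_r$ exchanges
$\epsilon_j$ and $\epsilon_{r-j}$ up to sign.

\subsection{Whittaker functors for $\Sp_{2r}$ and $\SO_{2r}$}\label{classical}

An $\Sp_{2r}$-bundle will mean a bundle $V$ of rank $2r$ with an
$\Omega$-valued symplectic form. An $\SO_{2r}$-bundle is a bundle $V$ of rank
$2r$ with a nondegenerate $\cO$-valued symmetric form and an orientation, that
is, a compatible trivialization of $\det V$.

Let $G=\Sp_{2r}$ (resp.\ $\SO_{2r}$). A point of $\cN_G$ is a $G$-bundle $V$
with an isotropic flag $V_1\subset\dots\subset V_r$, together with isomorphisms
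making $U=V_r\otimes\Omega^{-1}$ (resp.\ $U=V_r$) a point of $\cN_r$. In the
orthogonal case $V_r$ must induce the given orientation. We need two
descriptions of $\epsilon_G$, one for each member of the dual pair.

\medskip\noindent{\it First form.}
Let $Q(U)$ be the bundle of symmetric forms $U\otimes U\to\cO$ (resp.\ of
alternating forms $U\otimes U\to\Omega$). It has a distinguished section $b_U$,
given by
$$
\Sym^2U\to\Sym^2(U/U_{r-1})=\cO\qquad
(\text{resp. }\Lambda^2U\to\Lambda^2(U/U_{r-2})=\Omega).
$$
For $\SO_2$ one has $Q(U)=0$. Once $U$ is fixed, giving $V$ amounts to giving a
torsor $e$ under the Siegel unipotent radical, which is the vector bundle
$Q(U)^*\otimes\Omega$. In terms of the Serre duality pairing,
\begin{equation}\label{first}
\epsilon_G=\epsilon(U)+\s{e,b_U},\qquad
\dim\cN_G=\dim\cN_r+\chi(Q(U)).
\end{equation}

\noindent{\it Second form.}
In the symplectic case the form identifies $V_{r-1}^\perp/V_r$ with $\cO$. So
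$V_1\subset\dots\subset V_r\subset V_{r-1}^\perp$ is a point of $\cN_{r+1}$,
and its classes $\epsilon_1,\dots,\epsilon_r$ are the $\epsilon_\gamma$.

In the orthogonal case $V_{r-1}^\perp/V_{r-1}=I\oplus I^*$ is the sum of its
two isotropic lines, and the orientation singles out $I=V_r/V_{r-1}$. So the
last step of the flag amounts to a trivialization $w$ of $I$. Let $w^*$ be the
dual trivialization of $I^*$. For $r\ge2$ the $\epsilon_\gamma$ are
$\epsilon_1(U),\dots,\epsilon_{r-2}(U),\partial w,\partial w^*$, where
$$
\partial:\H^0(X,V_{r-1}^\perp/V_{r-1})\to\H^1(X,V_{r-1}/V_{r-2})=k
$$
is the boundary map. For $r=1$ there are no roots.

\section{Main statements}

We first recall the functor $F:\D^-(\Bun_H)_!\to\D^{\prec}(\Bun_G)$.

The theta-sheaf $\Aut$ of \cite{L1} lives on the gerbe of square roots of the
line bundle $W\mapsto\det\RG(X,W)$ on $\Bun_{\Sp_{2m}}$. Put
$\Theta=\Aut[-\dim\Bun_{\Sp_{2m}}]$. Let $\Bun_P$ classify an $\Sp_{2m}$-bundle
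$W$ with a lagrangian subbundle $L$, or equivalently a bundle $L$ of rank $m$
with a torsor $e_L$ under $\Sym^2L\otimes\Omega^{-1}$. The square root
$\det\RG(X,L)$ defines a map $\tilde\nu$ from $\Bun_P$ to the gerbe. Let $\rho$
be the projection to $\Bun_P$ from the stack classifying in addition a map
$s:L\to\Omega$. By (\cite{L2}, Proposition~1),
\begin{equation}\label{Schr}
\tilde\nu^*\Theta\simeq\rho_!\cL_\psi(\s{e_L,s\otimes s})
[\chi(L^*\otimes\Omega)].
\end{equation}

From now on $r$ is the rank of $G$. Thus $r=n+1$ in cases (a) and (c), and
$r=n$ in case (b).

In cases (a) and (b), a point $(M,V)$ of $\Bun_H\times\Bun_G$ gives a
symplectic bundle $V\otimes M$, and $\det\RG(X,V\otimes M)$ has the canonical
square root
\begin{equation}\label{root}
\det\RG(X,M)^r\otimes\det\RG(X,V)^n\otimes\det\RG(X,\cO)^{-2nr}.
\end{equation}
This defines a map $\tilde\tau$ from $\Bun_H\times\Bun_G$ to the gerbe. With
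$h_H,h_G$ the two projections, the functor of (\cite{L3}, Definition~2) is
$$
F(K)=h_{G!}(h_H^*K\otimes\tilde\tau^*\Theta)[\dim\Bun_G].
$$
In case (c), let $h_H,h_G$ be the projections from the stack classifying
$L\in\Bun_H$, $V\in\Bun_G$ and a map $L\to V$. Then
$$
F(K)=h_{G!}\bigl(h_H^*K[\dim\Bun_G+\chi(L^*\otimes V)]\bigr).
$$

\begin{Th}[Lafforgue--Lysenko]\label{Th_main}
In each of the cases {\rm (a), (b), (c)} there is an isomorphism
$\Whit_G\circ F\simeq\Whit_H$ of functors
$\D^-(\Bun_H)_!\to\D^-(\on{Spec}k)$.
\end{Th}

We regard a point of $\Bun_H$ as a vector bundle $M$ with a bilinear form $b$.
In cases (a) and (b) this has the obvious meaning, and $Q(U)$, $b_U$ are those
attached to $G$ in Section~\ref{classical}. In case (c) we attach to
$L\in\Bun_H$ the bundle $M=L^*\otimes\Omega^n$, and we put $b=0$, $Q(U)=0$,
$b_U=0$.

Let $\cY$ be the stack classifying $M\in\Bun_H$, $U\in\cN_r$ and a map
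$s:U\to M$ such that
\begin{equation}\label{eq}
s^*b=b_U.
\end{equation}
It carries the function $\epsilon=\epsilon(U)$, and the projection
$\alpha:\cY\to\Bun_H$ is of finite type. Let $\cY^0\subset\cY$ be the open
substack where $s|_{U_{r-1}}$ is injective on the fibre at every point of $X$,
and let $\alpha^0$ be the restriction of $\alpha$ to it. The proof passes from
$G$ to $\cY$, then to $\cY^0$, then to $H$.

\subsection{From $G$ to $\cY$}

Put $d=\dim\cN_G+\chi(U^*\otimes M)-2\chi(Q(U))$. This is a locally constant
function of $M$.

\begin{Lm}\label{Lm_unfold}
There is an isomorphism, functorial in $K\in\D^-(\Bun_H)_!$,
$$
\Whit_G(F(K))\simeq\RG_c(\cY,\alpha^*K\otimes\cL_\psi(\epsilon)[d]).
$$
\end{Lm}

\begin{proof}
In case (c) this is base change: put $U=V^*\otimes\Omega^n$, transpose the map
$L\to V$, and apply Remark~\ref{rescale}.

In cases (a) and (b), the bundle $V\otimes M$ has the lagrangian subbundle
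$L=V_r\otimes M$ over $\Bun_H\times\cN_G$. To apply (\ref{Schr}), we check that
(\ref{root}) and $\det\RG(X,L)$ are isomorphic square roots there. The bundles
$V$ and $V_r$ are filtered by powers of $\Omega$. Since $\det M$ is fixed,
twisting $M$ by a divisor changes $\det\RG(X,M)$ by a constant line. So both
line bundles are isomorphic to $\det\RG(X,M)^r$. An isomorphism between them
respects the squares up to an invertible function. Such a function is locally
constant,\footnote{It is constant along $\cN_G$, which is an iterated fibration
in quotients of vector spaces by vector groups. On the smooth stack $\Bun_H$
every regular function is locally constant. For $H=\SO_2$ this holds because
the Jacobian is projective. For $H$ semisimple it holds because the affine
Grassmannian, which is ind-projective with finitely many components, surjects
onto $\Bun_H$ (\cite{DS}, Theorem~3).} and we remove it by rescaling.

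The form $b$ identifies $L^*\otimes\Omega$ with $U^*\otimes M$. The torsor
$e_L$ is obtained from $e$ by tensoring with the form dual to $b$. Hence
$\s{e_L,s\otimes s}$ is a nonzero constant times $\s{e,s^*b}$, and after
rescaling $s$ the constant is $-1$. Let $\cX$ be the stack of all $(M,U,e,s)$,
with no equation on $s:U\to M$. By (\ref{first}) and (\ref{Schr}),
$\Whit_G(F(K))$ is isomorphic to
$$
\RG_c\bigl(\cX,K|_{\cX}\otimes\cL_\psi(\epsilon(U)+\s{e,b_U-s^*b})\bigr)
[\dim\cN_G+\chi(U^*\otimes M)].
$$
Integrate first over $e$. It ranges over the quotient of
$\H^1(X,Q(U)^*\otimes\Omega)$ by the trivial action of
$\H^0(X,Q(U)^*\otimes\Omega)$, a stack of dimension $\chi(Q(U))$. Where
(\ref{eq}) fails, the linear form $\s{e,b_U-s^*b}$ is nonzero by Serre duality,
so the integral vanishes by (\ref{vanish}). Over the closed substack $\cY$ this
form is zero, and the trace map identifies the integral with
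$\alpha^*K\otimes\cL_\psi(\epsilon)[-2\chi(Q(U))]$.
\end{proof}

\subsection{From $\cY$ to $\cY^0$}

\begin{Pp}\label{Pp_main}
The natural map $\alpha^0_!\cL_\psi(\epsilon)\to\alpha_!\cL_\psi(\epsilon)$ is
an isomorphism.
\end{Pp}

\begin{proof}
The complement of $\cY^0$ is the union of the locally closed substacks $\cZ_i$,
$1\le i<r$, on which $i$ is the least index such that $s|_{U_i}$ is not
fibrewise injective. Fix $M$, the flagged bundles $A=U_i$ and $C=U/U_i$, and
the map $\sigma=s|_A$. Let $\cS$ be the corresponding fibre of $\cZ_i$. It
classifies an extension $0\to A\to U\to C\to0$ and a map $s:U\to M$ which
extends $\sigma$ and satisfies (\ref{eq}). By base change it suffices to show
that $\RG_c(\cS,\cL_\psi(\epsilon))=0$. The $\epsilon_j$ with $j\ne i$ are
constant on $\cS$. So by (\ref{vanish}) we only need an action of $\Ga$ on
$\cS$ which translates $\epsilon_i$.

Choose $x\in X$ such that $\sigma$ is not injective on the fibre $A_x$. On a
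small affine neighbourhood $X'$ of $x$ choose an equation $t$ of $x$ and
\begin{itemize}
\item a section $v$ of $A$ with $v(x)\ne0$ and $\sigma(v)(x)=0$;
\item a section $\phi$ of $C^*$ which is nonzero on the line $(U_{i+1}/U_i)_x$.
\end{itemize}
Put $\xi=t^{-1}v\otimes\phi$. This is a map $C\to A$ over $X'-x$, and hence an
endomorphism of square zero of $U|_{X'-x}$ for every $(U,s)\in\cS$. For
$c\in\Ga$, let $U^c$ be the modification of $U$ at $x$ defined by
$$
U^c|_{X-x}=U|_{X-x},\qquad U^c|_{X'}=(1+c\,\xi)(U|_{X'}).
$$
It is again an extension of $C$ by $A$, since $1+c\,\xi$ is the identity on
both. The map $s$ is regular on $U^c$, since
$$
s\circ(1+c\,\xi)=s+c\,t^{-1}\sigma(v)\otimes\phi
$$
has no pole at $x$. Equation (\ref{eq}) holds for $(U^c,s)$ over $X-x$, and
therefore over $X$. The construction works in families, and
$(1+c\,\xi)(1+c'\xi)=1+(c+c')\xi$. Thus $(U,s)\mapsto(U^c,s)$ is an action of
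$\Ga$ on $\cS$.

Passing from $U$ to $U^c$ adds $c\,\xi$ to the \v{C}ech cocycle of the
extension for the covering $\{X-x,X'\}$. Therefore
$$
\epsilon_i(U^c)=\epsilon_i(U)\pm c\Res_x\bar\xi,
$$
where $\bar\xi:U_{i+1}/U_i\to U_i/U_{i-1}$ is the rational differential induced
by $\xi$. By the minimality of $i$ we have $v(x)\notin(U_{i-1})_x$. So
$\bar\xi$ has a pole of order exactly one at $x$, and its residue is nonzero.
After rescaling $\phi$ we get $\epsilon_i(U^c)=\epsilon_i(U)+c$.
\end{proof}

\subsection{From $\cY^0$ to $H$}

The following identifications are those stated in \cite{LL}.

\begin{Lm}\label{Lm_open}
There is an isomorphism $\cY^0\simeq\cN_H$ over $\Bun_H$ which takes $\epsilon$
to $\epsilon_H$.
\end{Lm}

\begin{proof}
By Remark~\ref{rescale}, it is enough that $\epsilon$ go to a combination of
all the $\epsilon_\gamma$ with nonzero coefficients.

In cases (a) and (b), equation (\ref{eq}) shows that the kernel of $s$ on any
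fibre lies in the radical of $b_U$. This radical is $U_{n-1}\subset U_{r-1}$.
So on $\cY^0$ the map $s$ makes $U$ a subbundle of $M$, contained in
$U_{n-1}^\perp$. We compare with the second form of Section~\ref{classical}.

(a) Comparing ranks gives $U=U_{n-1}^\perp$, and $U_n$ is lagrangian. The rest
of (\ref{eq}) says that the trivialization of $U/U_n$ is the one given by $b$.
This is the description of $\cN_H$ and $\epsilon_H$.

(b) Write $U_{n-1}^\perp/U_{n-1}=I\oplus I^*$. The last step of the flag,
subject to (\ref{eq}), amounts to a section $u$ of this bundle with $b(u,u)=1$.
These sections are exactly the $u=w+\frac12w^*$ with $w$ a trivialization of
$I$. Hence $\cY^0\simeq\cN_H$, and for $n\ge2$ we have
$\epsilon_{n-1}(U)=\partial u=\partial w+\frac12\partial w^*$.

(c) Here $s$ induces an isomorphism $U_n\simeq M$, so $U=U_n\oplus\ker s$ with
$\ker s=\cO$. Thus $\epsilon_n(U)=0$, and a point of $\cY^0$ is the same as the
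flagged bundle $U_n$. Its dual $L=U_n^*\otimes\Omega^n$ is an arbitrary point
of $\cN_n$, and $\epsilon_j(U)=\pm\epsilon_{n-j}(L)$ for $j<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_main}]
By Lemma~\ref{Lm_unfold}, Proposition~\ref{Pp_main}, Lemma~\ref{Lm_open} and
the projection formula,
$$
\Whit_G(F(K))\simeq\RG_c(\cN_H,\pi_H^*K\otimes\cL_\psi(\epsilon_H)[d])
$$
functorially in $K$. Since $\dim\Bun_H=(g-1)\dim H$, the shift is the required
one if $d-\dim\cN_H=(1-g)\dim H$ on $\cN_H$.

We count in multiples of $1-g$, so that $\chi(\Omega^j)=1-2j$. Then
$\dim\cN_{n+1}-\dim\cN_n=n^2$, and $\chi(Q(U))=\frac12n(n+1)(2n-1)$ for both
$\Sp_{2n}$ and $\SO_{2n+2}$. Using (\ref{first}) we obtain
$$
\begin{array}{c|c|c|c|c}
 &\dim\cN_G-\dim\cN_H&\chi(U^*\otimes M)&2\chi(Q(U))&d-\dim\cN_H\\ \hline
\text{(a)}&n^2&2n^3+2n^2&2n^3+n^2-n&2n^2+n\\
\text{(b)}&3n^2-2n&2n^3&2n^3+n^2-n&2n^2-n\\
\text{(c)}&n^2&0&0&n^2
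\end{array}
$$
In each row the last entry is $\dim H$.
\end{proof}

\end{document}
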